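\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{axiom}{Axiom}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\newcommand{\K}{\mathcal K}
\newcommand{\sub}{\subseteq}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\subjclass{03E15, 03C35, 20B27, 22F50}

\begin{document}

\title[The complexity of isomorphism of oligomorphic groups]{Isomorphism of oligomorphic groups is Borel bireducible with $E_\infty$}
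\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed group of permutations of the natural numbers is oligomorphic if it has finitely many orbits on $n$-tuples for every $n$. Nies, Schlicht and Tent proved that topological isomorphism of oligomorphic groups is Borel reducible to the universal countable Borel equivalence relation $E_\infty$. They left open whether it is smooth. We show that their upper bound is optimal: the two relations are Borel bireducible. For the lower bound it suffices to use $2$-transitive automorphism groups of $\omega$-categorical structures with one ternary relation.

The same construction shows that the outer automorphism groups of oligomorphic groups are exactly the totally disconnected, locally compact Polish groups. For $\omega$-categorical structures in a finite signature one obtains exactly the countable groups.
\end{abstract}

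\maketitle

\section{Introduction}

We write $S_\infty$ for the Polish group of all permutations of $\omega$. An \emph{oligomorphic group} is a closed subgroup of $S_\infty$ with finitely many orbits on $\omega^n$ for every~$n$. Equivalently, it is the automorphism group of an $\omega$-categorical structure on $\omega$. Isomorphisms between topological groups are always required to be homeomorphisms. By a theorem of Coquand (see \cite{AZ}), two $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups are isomorphic.

Kechris, Nies and Tent \cite{KNT} began a systematic study of isomorphism on classes of closed subgroups of $S_\infty$ in terms of Borel reducibility $\le_B$. Two benchmarks matter here. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on $\mathbb R$. The relation $E_\infty$ is the orbit equivalence relation of the shift action of the free group $F_2$ on $2^{F_2}$. It is not smooth, and every Borel equivalence relation with countable classes is Borel reducible to it~\cite{DJK}. Nies, Schlicht and Tent \cite[Theorem~4.3]{NST} proved that
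\begin{equation}\label{eq:NST}
 {\cong_{\text{oligomorphic}}}\ \le_B\ E_\infty .
\end{equation}
They asked whether there is any lower bound above equality on $\mathbb R$, and suggested that there might be none for structures in a finite signature. The question of smoothness is also Problem~19 in \cite{Problems25}.

Later work established smoothness for several subclasses. Paolini \cite{Paolini} treated structures with weak elimination of imaginaries. Nies and Paolini \cite{NP} treated groups without algebraicity, and groups that have finitely many conjugacy classes of what they call essential subgroups. Feller and Pinsker \cite{FP} obtained a smoothness result for primitive positive bi-interpretability, again in the absence of algebraicity. We show that for the whole class, the bound \eqref{eq:NST} is attained.

\begin{theorem}\label{thm:main}
Isomorphism of oligomorphic groups is Borel bireducible with $E_\infty$.

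In fact, to each $x\in 2^{F_2}$ one can assign an $\omega$-categorical structure $N_x$ on $\omega$, with a single ternary relation and a $2$-transitive automorphism group, so that the maps $x\mapsto N_x$ and $x\mapsto\Aut(N_x)$ are Borel and
\[ x\mathrel{E_\infty}y\iff \Aut(N_x)\cong\Aut(N_y). \]
\end{theorem}

In particular, bi-interpretability of $\omega$-categorical structures is not smooth, even in a finite signature. Corollary~\ref{cor:classwise} will show that the reductions between $\cong_{\text{oligomorphic}}$ and $E_\infty$ can be chosen to induce mutually inverse bijections on equivalence classes.

\subsection{Outer automorphism groups}
For an oligomorphic group $G$, the group $\Aut(G)$ of its topological automorphisms is Polish in the topology of pointwise convergence on the cosets of open subgroups. Nies and Paolini \cite[Theorem~1.1]{NP} showed that $\Inn(G)$ is closed, and that $\Out(G)=\Aut(G)/\Inn(G)$ is totally disconnected and locally compact (t.d.l.c.). They asked whether $\Out(G)$ is always profinite; see also \cite[Problem~21]{Problems25}. If $G$ is the automorphism group of a structure in a finite signature, then $\Out(G)$ is known to be countable, and Nies asked whether it is finite \cite[Problem~2.1]{Problems26}. Both answers are negative. The known restrictions are the only ones.

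\begin{theorem}\label{thm:out}\mbox{}
\begin{enumerate}
\item A Polish group is isomorphic to $\Out(G)$ for some oligomorphic group $G$ if and only if it is t.d.l.c.
\item A group is isomorphic to $\Out(\Aut(N))$ for some $\omega$-categorical structure $N$ in a finite signature if and only if it is countable.
\end{enumerate}
\end{theorem}

\subsection{The group $G_X$ associated with a palette $X$}
Both theorems come from one construction. Its input is a countable set $X$ of colours with a locally finite labelling of pairs, which we call a palette. We build a generic hypergraph $M_X$ whose points are coloured by $X$, and let $G_X$ be its group of colour preserving automorphisms. For any two colours $v,w$, each point of colour $w$ is determined by finitely many points of colour $v$. On the other hand, a predimension inequality bounds the size of the closure of any $n$ points. As a result, every single colour class yields a presentation of $G_X$ as an oligomorphic group. We then show that the isomorphism type of $G_X$ determines exactly the isomorphism type of $X$. The group thus remembers the palette, but not the colour that was used to present it. This loss of a base point is what produces $E_\infty$.

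Several ingredients are adapted from earlier work. Amalgamation with a predimension and a growth bound is Hrushovski's method for building $\omega$-categorical structures \cite{Hrushovski}; see \cite{Evans,EGT}. Relations of growing arity were used to fit infinitely many sorts into an $\omega$-categorical structure by Cherlin and Hrushovski, and by Evans and Hewitt \cite{EH}. The tags of Section~\ref{ss:tags} are a variant of Hrushovski's encoding into a finite signature (see \cite[Section~7.4]{Hodges} and \cite{BEKP}). Here they are built into the amalgamation class, so that all colours are treated alike. Finally, recovering a structure from the pointwise stabilisers of algebraically closed sets is a standard approach to reconstruction, used for instance in \cite{Paolini}. We prove all the facts about the construction that we need.

\subsection{Preliminaries}
The closed subgroups of $S_\infty$ carry the Effros Borel structure. So a map $x\mapsto H_x$ is Borel if, for each finite partial map $\sigma$, the set of $x$ such that some element of $H_x$ extends $\sigma$ is Borel. We use two standard facts on Polish groups \cite[Chapter~2]{Gao}: a topological embedding of one Polish group into another has closed range, and a continuous epimorphism between Polish groups is open. For a permutation group $G$, we denote the pointwise and setwise stabilisers of $A$ by $G_{(A)}$ and $G_{\{A\}}$, and the stabiliser of a point $a$ by $G_a$. Countable sets may be finite.

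\section{Structures over a palette}

\subsection{Basic definitions and axioms}

\begin{definition}
A \emph{palette} is a nonempty countable set $X$ with a function $\ell\colon X\times X\to\omega$ such that
\begin{enumerate}
\item $\ell(v,w)=0$ if and only if $v=w$;
\item for all $v\in X$ and $n\in\omega$, only finitely many $w$ satisfy $\ell(v,w)\le n$ or $\ell(w,v)\le n$.
\end{enumerate}
It is \emph{sharp} if $w\mapsto\ell(v,w)$ is injective for each $v$. An isomorphism of palettes is a bijection that preserves $\ell$.
\end{definition}

\begin{example}\label{ex:group}
Let $\Gamma$ be a nontrivial countable group. Fix an injection $\nu\colon\Gamma\to\omega$ with $\nu(1)=0$. For $x\in 2^\Gamma$, define a sharp palette $X(x)$ on the set $\Gamma$ by $\ell(g,g)=0$ and
\[ \ell(g,h)=2\nu(g^{-1}h)+x(g)\qquad(g\ne h). \]
A bijection $\pi$ is an isomorphism $X(x)\to X(y)$ if and only if $\pi(g)^{-1}\pi(h)=g^{-1}h$ and $y(\pi(g))=x(g)$ for all $g,h$. So the isomorphisms are the left translations that shift $x$ to $y$.
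\end{example}

Fix a palette $X$ for the rest of this section.

\begin{definition}\label{df:structure}
An \emph{$X$-structure} is a set $D$ with a colouring $\chi\colon D\to X$, a family of finite subsets called \emph{blocks}, and a ternary relation $R$, subject to the following.
\begin{enumerate}
\item Each block consists, for some colours $v\neq w$, of $\ell(v,w)+3$ points of colour $v$ and one point of colour $w$. We call it a \emph{$(v,w)$-block}.
\item If $R(a;b,c)$, then $a,b,c$ are distinct and have the same colour, $R(a;c,b)$ holds, and $R(b;a,c)$ fails.
\end{enumerate}
\end{definition}

Each block has at least five points. If $R(a;b,c)$, we call $\{a,b,c\}$ an \emph{$R$-triple} with \emph{apex} $a$. By (b), the apex is unique. Subsets of $X$-structures carry the induced structure, and embeddings of $X$-structures preserve colours.

The \emph{predimension} of a finite subset $Y$ of $D$ is
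\[ \delta(Y)=|Y|-(\text{the number of blocks contained in }Y). \]
Note that $R$ is not counted. Clearly
\begin{equation}\label{eq:submod}
 \delta(Y\cup Z)+\delta(Y\cap Z)\le\delta(Y)+\delta(Z).
\end{equation}
A set $A\sub D$ is \emph{closed} in $D$, written $A\le D$, if $A$ is finite and $\delta(A)<\delta(Y)$ for each finite $Y$ with $A\subsetneq Y\sub D$.

We say that finite sets $A_1,A_2$ are \emph{freely joined over $C$} if $A_1\cap A_2=C$, and each block or $R$-triple contained in $A_1\cup A_2$ is contained in $A_1$ or in $A_2$. In this case $A_1\cup A_2$ is called their \emph{free amalgam} over $C$, and $\delta(A_1\cup A_2)=\delta(A_1)+\delta(A_2)-\delta(C)$.

\begin{claim}\label{cl:closed}\mbox{}
\begin{enumerate}
\item If $A\le D$ and $B\sub D$, then $A\cap B\le B$.
\item If $A\le B\le D$, then $A\le D$.
\item If $A\le D$ and $B\le D$, then $A\cap B\le D$.
\item If $A_1,A_2$ are freely joined over $C$ and $C\le A_1$, then $A_2\le A_1\cup A_2$.
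\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $Y$ be finite with $A\cap B\subsetneq Y\sub B$. Then $Y\cap A=A\cap B$, so \eqref{eq:submod} gives $\delta(Y)-\delta(A\cap B)\ge\delta(Y\cup A)-\delta(A)>0$.

(b) Let $Y$ be finite with $A\subsetneq Y\sub D$. By (a) we have $A\le Y\cap B\le Y$. One of these inclusions is proper, so $\delta(A)<\delta(Y)$.

(c) follows from (a) and (b).

(d) If $A_2\subsetneq Y\sub A_1\cup A_2$, then $\delta(Y)-\delta(A_2)=\delta(Y\cap A_1)-\delta(C)>0$.
\end{proof}

We will impose three axioms on an $X$-structure $D$. The first two only concern the blocks.

\begin{axiom}\label{ax:growth}
$|Y|\le 2^{\delta(Y)}$ for each finite $Y\sub D$.
\end{axiom}

\begin{axiom}\label{ax:blocks}
Each block is closed in $D$ and contains no other block.
\end{axiom}

\begin{claim}\label{cl:closure}
Suppose that $D$ satisfies Axioms~\ref{ax:growth} and~\ref{ax:blocks}.
\begin{enumerate}
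\item Each set of at most three points is closed.
\item Each finite set $Y$ has a least closed superset $\cl(Y)$. It satisfies $\delta(\cl(Y))\le\delta(Y)$ and $|\cl(Y)|\le 2^{|Y|}$.
\item If $E$ is a block and $b\in E$, then $\cl(E\setminus\{b\})=E$.
\item Given $v\in X$ and $n\in\omega$, there is a finite set of colours that contains every colour occurring in the closure of a set of at most $n$ points of colour~$v$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If a finite set $Y$ contains no block, then $\delta(Y)=|Y|$. If it contains a block $E$, then $\delta(Y)\ge\delta(E)=|E|-1\ge4$ by Axiom~\ref{ax:blocks}. The assertion follows.

(b) By Axiom~\ref{ax:growth}, $\delta$ is nonnegative, and the sets with a given predimension have bounded size. Among the finite supersets of $Y$ with least predimension, choose $Z$ of largest size. Then $Z$ is closed. By Claim~\ref{cl:closed}(c) there is a least closed superset $\cl(Y)\sub Z$. Since it is closed, $\delta(\cl(Y))\le\delta(Z)\le\delta(Y)\le|Y|$. Now apply Axiom~\ref{ax:growth}.

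(c) The set $E$ is closed, while $E\setminus\{b\}$ is not, because $\delta(E\setminus\{b\})=\delta(E)$.

(d) Let $Y$ consist of at most $n$ points of colour $v$, and let $Z=\cl(Y)$. Call two points of $Z$ adjacent if they lie in a common block contained in $Z$. Let $Z_0$ be the union of the connected components that meet $Y$. If $Z_0\subsetneq W\sub Z$, then $\delta(W)=\delta(Z_0)+\delta(W\setminus Z_0)>\delta(Z_0)$, because $\emptyset$ is closed. So $Z_0\le Z$, and hence $Z_0=Z$.

Thus each point of $Z$ can be reached from a point of colour $v$ in at most $2^n$ steps. Blocks contained in $Z$ have size at most $2^n$. So the colours $u,w$ of adjacent points satisfy $\ell(u,w)\le2^n$ or $\ell(w,u)\le2^n$. By the definition of a palette, each step leaves only finitely many choices for the next colour.
\end{proof}

If $A\le D$, then a subset of $A$ is closed in $A$ if and only if it is closed in $D$. So the closure of a subset of $A$ is the same in both structures.

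\subsection{Tags}\label{ss:tags}
The relation $R$ and the third axiom serve to obtain a finite signature. They allow a single colour class to record what the closures of its tuples look like.

Let $D$ satisfy Axioms~\ref{ax:growth} and~\ref{ax:blocks}, and let $\bar a=(a_1,\dots,a_k)$ be a tuple of $k\ge2$ distinct points of the same colour $v$. Equip $\cl(\bar a)$ with its blocks, the relation $R$, constants for $a_1,\dots,a_k$, and, \emph{in place of the colouring}, the function $b\mapsto\ell(v,\chi(b))$. The isomorphism type of this object is the \emph{diagram} of $\bar a$.

Let $\tau$ range over the countably many isomorphism types of finite sets with a family of subsets, a ternary relation, $k(\tau)\ge2$ distinct constants, and a function to $\omega$. Fix an injection $\tau\mapsto m(\tau)\in\omega$ such that $m(\tau)>k(\tau)$. This choice is independent of $X$.

Given $\tau$, write $k=k(\tau)$ and $m=m(\tau)$. We define asymmetric relations $\to_1,\dots,\to_k$ on $\{1,\dots,m\}$. The relation $\to_1$ is the directed cycle $1\to2\to\dots\to m\to1$. For $2\le r\le k$, the relation $\to_r$ is the strict linear order obtained from the usual one by moving $r$ to the end. So its first element is $1$ and its last element is $r$.

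\begin{definition}
A \emph{$\tau$-tag} on $(a_1,\dots,a_k)$ is a tuple $(q_1,\dots,q_m)$ of distinct points such that
\begin{equation}\label{eq:tag}
\begin{aligned}
 &R(q_i;a_r,a_s) &&\text{for all $i$ and all $r\ne s$,}\\
 &R(q_j;q_i,a_r) &&\text{whenever $i\to_r j$.}
\end{aligned}
\end{equation}
\end{definition}

Since $k\ge 2$ and $\to_2$ is a linear order, any two of the points $a_1,\dots,a_k$, $q_1,\dots,q_m$ lie in a common $R$-triple.

\begin{axiom}\label{ax:tags}
For each $\tau$, every tuple that has a $\tau$-tag has diagram $\tau$.
\end{axiom}

Let $\K_X$ be the class of finite $X$-structures satisfying Axioms~\ref{ax:growth}--\ref{ax:tags}. It contains the empty structure, the one-point structures, and each structure that consists of a single block with $R$ empty. If $D$ satisfies the axioms and $A\le D$, then $A\in\K_X$, because diagrams in $A$ and in $D$ agree.

\begin{lemma}\label{lem:amalg}
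Let $A_1,A_2\in\K_X$, and let $C$ be a closed substructure of both. Then the free amalgam $D$ of $A_1$ and $A_2$ over $C$ is in $\K_X$, and $A_1,A_2\le D$.
\end{lemma}

\begin{proof}
We have $A_1,A_2\le D$ by Claim~\ref{cl:closed}(d). This implies Axiom~\ref{ax:blocks}, since each block lies in some $A_i$.

For Axiom~\ref{ax:growth}, let $Y\sub D$ and $Y_i=Y\cap A_i$. We may assume that $Y$ is contained in neither $A_1$ nor $A_2$. Then $Y\cap C$ is a proper closed subset of each $Y_i$. Hence
\[ \delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y\cap C)\ge\max\{\delta(Y_1),\delta(Y_2)\}+1, \]
and therefore $|Y|\le 2^{\delta(Y_1)}+2^{\delta(Y_2)}\le2^{\delta(Y)}$.

Finally, no $R$-triple meets both $A_1\setminus C$ and $A_2\setminus C$. So a tuple together with a tag on it lies in a single $A_i$. Since $A_i\le D$, Axiom~\ref{ax:tags} holds.
\end{proof}

\begin{lemma}\label{lem:tag}
Suppose that $\bar a$ has diagram $\tau$ in $A\in\K_X$. Then there is $B\in\K_X$ such that $A\le B$ and $\bar a$ has a $\tau$-tag in $B$.
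\end{lemma}

\begin{proof}
Add to $A$ new points $q_1,\dots,q_m$ of the colour of $\bar a$, where $m=m(\tau)$. Add no blocks, and add exactly the $R$-triples, with their apexes, prescribed by \eqref{eq:tag}. As the relations $\to_r$ are asymmetric, this gives an $X$-structure $B$. For $Y\sub B$ we have $\delta(Y)=\delta(Y\cap A)+|Y\setminus A|$. So $A\le B$, and Axioms~\ref{ax:growth} and~\ref{ax:blocks} hold. By construction,
\begin{itemize}
\item[$(*)$] if an $R$-triple contains a new point, then its apex is new, and it contains an entry of $\bar a$.
\end{itemize}

To verify Axiom~\ref{ax:tags}, let $\bar q'$ be a $\tau'$-tag on a tuple $\bar a'$ in $B$. Write $m'=m(\tau')$, and write $\to'_r$ for the relations associated with $\tau'$. If $\bar a'$ and $\bar q'$ lie in $A$, we are done because $A\le B$. Otherwise, we show that $\tau'=\tau$ and $\bar a'=\bar a$.

If some $a'_r$ is new, then $q'_1$ is new by $(*)$. So in any case some $q'_i$ is new. Applying $(*)$ along the cycle $\to'_1$ shows that all the $q'_i$ are new. Say $q'_i=q_{p(i)}$. Each $a'_r$ now lies in an $R$-triple with two new points $q'_i,q'_j$, so $a'_r=a_{h(r)}$ for some $h(r)$. The maps $p$ and $h$ are injective, and
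\[ i\to'_r j\ \Longrightarrow\ p(i)\to_{h(r)}p(j). \]
In particular, $\to_{h(1)}$ contains a directed cycle of length $m'$. Therefore $h(1)=1$, $m'=m$, and $p$ is a rotation of the cycle. Hence $\tau'=\tau$. For $r\ge2$ we have $h(r)\ge2$, and $p$ is an isomorphism from the linear order $\to_r$ to the linear order $\to_{h(r)}$. Comparing first elements gives $p(1)=1$, so $p$ is the identity. Comparing last elements then gives $h(r)=r$.
\end{proof}

\subsection{The generic structure}
A countable $X$-structure $M$ is \emph{generic} if it satisfies Axioms~\ref{ax:growth}--\ref{ax:tags} and has the following \emph{extension property}: whenever $A\le M$ and $A\le B\in\K_X$, there is an embedding $f\colon B\to M$ that fixes $A$ pointwise and satisfies $f(B)\le M$.

\begin{prop}\label{prop:generic}\mbox{}
\begin{enumerate}
\item There is a generic $X$-structure $M_X$ with domain $\omega$. For palettes on a fixed set $X$, it can be chosen as a continuous function of $\ell\in\omega^{X\times X}$.
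\item If $M,M'$ are generic $X$-structures, then each isomorphism from a closed subset of $M$ to a closed subset of $M'$ extends to an isomorphism $M\to M'$. In particular, $M\cong M'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider all pairs $(A,B)$, where $B$ is a finite subset of $\omega$ equipped with a map to $X$, a family of subsets and a ternary relation, and $A$ is a substructure of $B$. Fix a list $(A_s,B_s)_{s\in\omega}$ in which each such pair occurs infinitely often. The list does not depend on $\ell$.

Let $M_0=\emptyset$. If $A_s\le B_s\in\K_X$ and $A_s$ is also a closed substructure of $M_s$, let $M_{s+1}$ be the free amalgam over $A_s$ of $M_s$ and a copy of $B_s$. For the new points use the least unused numbers, in increasing order. Otherwise let $M_{s+1}=M_s$. By Lemma~\ref{lem:amalg}, $M_s\le M_{s+1}\in\K_X$. So each $M_s$ is closed in $M_X=\bigcup_sM_s$. It follows that $M_X$ satisfies the axioms and has the extension property. Its domain is $\omega$ since one-point structures are added infinitely often.

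Whether $B_s\in\K_X$ depends only on the values of $\ell$ on the colours occurring in $B_s$. So each $M_s$ depends on only finitely many values of $\ell$, which gives continuity.

(b) Let $f\colon A\to A'$ be an isomorphism between closed subsets, and let $b\in M$. Then $A\le\cl(A\cup\{b\})\in\K_X$. By the extension property of $M'$, we can extend $f$ to an isomorphism from $\cl(A\cup\{b\})$ onto a closed subset of $M'$. Now go back and forth. For the last statement, start with $A=A'=\emptyset$.
\end{proof}

We refer to the case $M=M'$ of (b) as \emph{homogeneity}.

\section{Oligomorphic groups, and their palettes}

Let $G_X=\Aut(M_X)$. In this section we show that $G_X$ is isomorphic to an oligomorphic group, and we determine all isomorphisms between groups of this form. While $X$ is fixed, we write $M=M_X$ and $G=G_X$. Let $P_v$ be the set of points of colour $v$ in $M$. It is infinite by construction.

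\subsection{The action of $G_X$ on one colour class}

\begin{prop}\label{prop:oligo}
Let $v\in X$.
\begin{enumerate}
\item Restriction to $P_v$ is an isomorphism from $G$ onto a closed subgroup $G^v$ of $\Sym(P_v)$.
\item The group $G^v$ is $2$-transitive and has finitely many orbits on $P_v^n$ for each $n$.
\item If $X$ is sharp, then $G^v=\Aut(P_v,R)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $b$ be a point of colour $w\ne v$. Singletons are closed, so by the extension property $b$ lies in a $(v,w)$-block $E$. By Claim~\ref{cl:closure}(c), each element of $G$ that fixes $E\setminus\{b\}\sub P_v$ pointwise also fixes $b$. So the pointwise stabilisers of finite subsets of $P_v$ form a neighbourhood basis of the identity in $G$. Thus restriction is a topological embedding, and its range is closed.

(b) A set of two points is closed, and contains no block or $R$-triple. So $G^v$ is $2$-transitive by homogeneity. Also by homogeneity, the orbit of $\bar a\in P_v^n$ is determined by the isomorphism type of the $X$-structure $\cl(\bar a)$ with constants for $\bar a$. By Claim~\ref{cl:closure}(b,d) there are only finitely many such types.

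(c) Clearly $G^v\sub\Aut(P_v,R)$. Let $\beta\in\Aut(P_v,R)$, and let $\bar a$ be a tuple of at least two distinct points of $P_v$, with diagram $\tau$. By Lemma~\ref{lem:tag} for $A=\cl(\bar a)$ and the extension property, $\bar a$ has a $\tau$-tag in $M$. This tag lies in $P_v$, and $\beta$ maps it to a $\tau$-tag on $\beta\bar a$. So $\beta\bar a$ has diagram $\tau$ by Axiom~\ref{ax:tags}.

Since $X$ is sharp, the number $\ell(v,\chi(b))$ determines $\chi(b)$. Hence there is an isomorphism of $X$-structures $\cl(\bar a)\to\cl(\beta\bar a)$ that sends $\bar a$ to $\beta\bar a$. It extends to an element of $G$. Thus $\beta$ is in the closure of $G^v$, and so $\beta\in G^v$ by (a).
\end{proof}

\subsection{The open subgroups of $G_X$}
For closed subsets $A,D,C$ of $M$, we write $A\perp_C D$ if $A$ and $D$ are freely joined over $C$, and $A\cup D$ is closed.

\begin{claim}\label{cl:indep}
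Let $A,D,C$ be closed, with $C\sub A\cap D$.
\begin{enumerate}
\item There is $g\in G_{(C)}$ such that $gA\perp_CD$.
\item If $g,h\in G_{(C)}$, $gA\perp_CD$ and $hA\perp_CD$, then $g\in G_{(D)}\,h\,G_{(A)}$.
\item If $A\perp_CD$, and $D'$ is closed with $C\sub D'\sub D$, then $A\perp_CD'$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Form the free amalgam over $C$ of $D$ and a copy of $A$. By Lemma~\ref{lem:amalg} and the extension property, it embeds over $D$ as a closed subset of $M$. The copy of $A$ is then closed in $M$, so homogeneity yields $g$.

(b) The map that is $gh^{-1}$ on $hA$ and the identity on $D$ is an isomorphism between the closed sets $hA\cup D$ and $gA\cup D$. Extend it to $u\in G_{(D)}$. Then $g$ and $uh$ agree on $A$.

(c) The sets $D$ and $A\cup D'$ are freely joined over $D'$. So $A\cup D'\le A\cup D\le M$ by Claim~\ref{cl:closed}(d). Clearly $A$ and $D'$ are freely joined over $C$.
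\end{proof}

\begin{claim}\label{cl:acl}
A finite set $C\sub M$ is closed if and only if $G_{(C)}$ has no finite orbit outside $C$.
\end{claim}

\begin{proof}
If $C$ is not closed, then $G_{(C)}$ preserves the nonempty finite set $\cl(C)\setminus C$. Suppose that $C$ is closed and $b\notin C$. Claim~\ref{cl:indep}(a), with $A=\cl(C\cup\{b\})$, shows that the $G_{(C)}$-orbit of $b$ is not contained in any closed set $D\supseteq C$. So it is infinite.
\end{proof}

The next lemma is a form of weak elimination of imaginaries for the many-sorted structure $M$.

\begin{lemma}\label{lem:generate}
Let $A,B\le M$ and $C=A\cap B$. Then $G_{(A)}$ and $G_{(B)}$ generate $G_{(C)}$.
\end{lemma}

\begin{proof}
Let $H\sub G_{(C)}$ be the subgroup they generate. It suffices to find $h\in H$ with $hA\perp_CA$. Indeed, given $g\in G_{(C)}$, choose $f\in G_{(C)}$ such that $fA\perp_C\cl(A\cup gA)$. By Claim~\ref{cl:indep}(c), we have $fA\perp_CA$ and $g^{-1}fA\perp_CA$. By Claim~\ref{cl:indep}(b), both $f$ and $g^{-1}f$ then lie in $G_{(A)}hG_{(A)}\sub H$. So $g\in H$.

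To find $h$, we build a long chain of copies of $D=\cl(A\cup B)$, glued alternately along copies of $B$ and $A$. Let $A_i=A$ for even $i$, and $A_i=B$ for odd $i$. We will define elements $h_i\in H$, and write
\[ D_i=h_iD,\qquad J_i=h_iA_i,\qquad W_i=D_0\cup\dots\cup D_i. \]
Each $W_i$ will be closed. Let $h_0=1$. Given $h_i$, let $J=h_iA_{i+1}\sub D_i$, and note that $G_{(J)}=h_iG_{(A_{i+1})}h_i^{-1}\sub H$. Choose $u\in G_{(J)}$ such that $uD_i\perp_JW_i$, and let $h_{i+1}=uh_i$. Then $J_{i+1}=J$, so
\[ D_{i+1}\perp_{J_{i+1}}W_i\qquad\text{and}\qquad J_i\cap J_{i+1}=h_i(A\cap B)=C. \]
By induction, each block or $R$-triple contained in $W_i$ lies in a single $D_j$ with $j\le i$. Moreover, since $J_{i+1}\sub D_i$ and $D_i\cap W_{i-1}=J_i$, for $i\ge1$ we have
\[ D_{i+1}\cap W_{i-1}=J_{i+1}\cap W_{i-1}=J_{i+1}\cap J_i=C. \]
So $D_i\cap D_j=C$ whenever $|i-j|\ge2$. In particular, a point outside $C$ lies in at most two of the sets $D_i$.

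Take an even $n$ with $n-1>2\cdot2^{2|A|}$. Then $J_0=A$ and $J_n=h_nA$. The set $Z=\cl(J_0\cup J_n)$ is contained in $W_n$, and $|Z|\le2^{2|A|}$ by Claim~\ref{cl:closure}(b). Hence there is $i$ with $0<i<n$ and $Z\cap D_i=C$. It follows that $Z$ is the free amalgam over $C$ of
\[ Z^-=Z\cap\bigcup_{j<i}D_j\qquad\text{and}\qquad Z^+=Z\cap\bigcup_{i<j\le n}D_j. \]
As $C\sub J_0\sub Z^-$ and $C\sub J_n\sub Z^+$, the sets $J_0$ and $J_n$ are freely joined over $C$ as well. By Claim~\ref{cl:closure}(b),
\[ \delta(Z^-)+\delta(Z^+)-\delta(C)=\delta(Z)\le\delta(J_0\cup J_n)=\delta(J_0)+\delta(J_n)-\delta(C). \]
Since $J_0$ and $J_n$ are closed, this forces $Z^-=J_0$ and $Z^+=J_n$. So $J_0\cup J_n$ is closed, and $h_nA\perp_CA$ as required.
\end{proof}

Call an open subgroup \emph{irreducible} if it has no proper open subgroup of finite index.

\begin{prop}\label{prop:open}\mbox{}
\begin{enumerate}
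\item For each open subgroup $U$ of $G$ there is $A\le M$ such that $G_{(A)}\sub U\sub G_{\{A\}}$.
\item The irreducible open subgroups of $G$ are the groups $G_{(A)}$ for $A\le M$. For $A,B\le M$, we have $G_{(B)}\sub G_{(A)}$ if and only if $A\sub B$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The family of closed sets $A$ with $G_{(A)}\sub U$ is nonempty and $U$-invariant. By Lemma~\ref{lem:generate} it is closed under intersection. So it has a least member, which is preserved by $U$.

(b) In (a), the subgroup $G_{(A)}$ has finite index in $U$. So $U=G_{(A)}$ if $U$ is irreducible. Conversely, let $A\le M$, and let $U$ be an open subgroup of finite index in $G_{(A)}$. Take $B\le M$ with $G_{(B)}\sub U\sub G_{\{B\}}$. The points of $B$ have finite $G_{(A)}$-orbits, so $B\sub A$ by Claim~\ref{cl:acl}. Hence $U=G_{(A)}$. The last statement also follows from Claim~\ref{cl:acl}.
\end{proof}

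\subsection{Recovering the palette from the group}
Let $X,X'$ be palettes. A \emph{twisted isomorphism} is a bijection $\alpha\colon M_X\to M_{X'}$ that preserves blocks and $R$ in both directions, and satisfies $\chi\circ\alpha=\pi\circ\chi$ for some isomorphism of palettes $\pi\colon X\to X'$. We say that $\alpha$ \emph{lifts} $\pi$.

\begin{theorem}\label{thm:reconstruct}\mbox{}
\begin{enumerate}
\item Each isomorphism $X\to X'$ is lifted by a twisted isomorphism.
\item If $\alpha$ is a twisted isomorphism, then $g\mapsto\alpha g\alpha^{-1}$ is an isomorphism $G_X\to G_{X'}$. Each isomorphism $G_X\to G_{X'}$ has this form for a unique twisted isomorphism $\alpha$.
\end{enumerate}
In particular, $G_X\cong G_{X'}$ if and only if $X\cong X'$.
\end{theorem}

\begin{proof}
(a) Definition~\ref{df:structure} and the axioms refer to colours only through the function $\ell$. So recolouring $M_X$ along an isomorphism $X\to X'$ gives a generic $X'$-structure. It is isomorphic to $M_{X'}$ by Proposition~\ref{prop:generic}(b).

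(b) The first statement is clear. Write $G=G_X$ and $G'=G_{X'}$, and let $\Phi\colon G\to G'$ be an isomorphism. The empty set and all singletons are closed. So, by Proposition~\ref{prop:open}(b), the map $a\mapsto G_a$ is a bijection from $M_X$ onto the set of maximal members of the family of proper irreducible open subgroups. The same holds for $G'$. Hence there is a bijection $\alpha\colon M_X\to M_{X'}$ such that
\[ \Phi(G_a)=G'_{\alpha(a)}\qquad\text{for all }a. \]
As $G_{ga}=gG_ag^{-1}$, we get $\alpha(ga)=\Phi(g)\alpha(a)$. That is, $\Phi(g)=\alpha g\alpha^{-1}$. Any bijection that induces $\Phi$ satisfies the displayed equation, so $\alpha$ is unique.

It remains to show that $\alpha$ is a twisted isomorphism. We do this by describing the structure $M_X$ in terms of the permutation group $G$.

\emph{Colours.} The orbits of $G$ are the sets $P_v$. So $\chi\circ\alpha=\pi\circ\chi$ for some bijection $\pi\colon X\to X'$.

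\emph{Blocks.} By Claim~\ref{cl:acl}, $\alpha$ and $\alpha^{-1}$ preserve closed sets. If a closed set contains no block, then all its subsets are closed. On the other hand, each block is closed and has a subset that is not closed. Since no block contains another, the blocks are exactly the minimal closed sets that have a non-closed subset. So $\alpha$ and $\alpha^{-1}$ preserve blocks.

\emph{The function $\ell$.} For $v\ne w$, there is a $(v,w)$-block in $M_X$. Its image is a block with $\ell(v,w)+3$ points of colour $\pi(v)$ and one point of colour $\pi(w)$. Hence $\ell(\pi(v),\pi(w))=\ell(v,w)$.

\emph{The relation $R$.} Let $A=\{a,b,c\}$ consist of three points of the same colour. Then $A$ is closed, so by homogeneity $G_{\{A\}}$ induces all the automorphisms of the $X$-structure $A$. If $A$ is not an $R$-triple, this group is transitive on $A$. Otherwise, its only fixed point in $A$ is the apex. Thus $R(a;b,c)$ holds if and only if $G_{\{A\}}$ fixes $a$. So $\alpha$ and $\alpha^{-1}$ preserve $R$.
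\end{proof}

\section{Complexity of isomorphism, and outer automorphism groups}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in2^{F_2}$, let $X(x)$ be the sharp palette from Example~\ref{ex:group}. By Proposition~\ref{prop:generic}(a), the map $x\mapsto M_{X(x)}$ is continuous. Let $v$ be the neutral element of $F_2$, and let $e_x\colon\omega\to P_v$ be the increasing enumeration of the points of colour $v$ in $M_{X(x)}$. Let $N_x$ be the pullback of $(P_v,R)$ along $e_x$. The map $x\mapsto N_x$ is Borel.

By Proposition~\ref{prop:oligo}, the group $\Aut(N_x)$ is oligomorphic, $2$-transitive, and isomorphic to $G_{X(x)}$. So $N_x$ is $\omega$-categorical by the Ryll-Nardzewski theorem. A finite partial map $\sigma$ extends to an element of $\Aut(N_x)$ if and only if $e_x\sigma e_x^{-1}$ extends to an isomorphism between two closed subsets of $M_{X(x)}$. As closed sets are finite, this is a Borel condition on $x$. So $x\mapsto\Aut(N_x)$ is Borel.

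By Example~\ref{ex:group} and Theorem~\ref{thm:reconstruct},
\[ x\mathrel{E_\infty}y\iff X(x)\cong X(y)\iff\Aut(N_x)\cong\Aut(N_y). \]
Together with \eqref{eq:NST}, this proves the theorem.
\end{proof}

\begin{remark}
An oligomorphic group is called $\mathfrak G$-finite if each of its open subgroups has a least open subgroup of finite index. Nies and Paolini \cite[Section~1]{NP} suggested that this condition might ensure smoothness. By Proposition~\ref{prop:open}, all the groups $\Aut(N_x)$ are $\mathfrak G$-finite, so it does not. There is no conflict with \cite{Paolini}: the points of colours other than $v$ are imaginaries of $N_x$ that cannot be weakly eliminated.
\end{remark}

\subsection{Classwise Borel bireducibility}
Two equivalence relations are \emph{classwise Borel bireducible} if there are Borel reductions in both directions that induce mutually inverse maps on classes. By \cite[Theorem~3.1]{NST}, isomorphism of oligomorphic groups is classwise Borel bireducible with isomorphism on an invariant Borel class of countable structures, namely their coarse groups. We can now replace the latter relation by $E_\infty$. The argument is standard; compare \cite{KM}. We write $[B]_F$ for the $F$-saturation of $B$.

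\begin{fact}\label{fact:inverse}
Let $E,F$ be Borel equivalence relations on standard Borel spaces $Y,Z$, where $E$ is induced by a Borel action of a Polish group. Let $f$ be a Borel reduction of $E$ to $F$. Then $[f(B)]_F$ is Borel for each invariant Borel set $B\sub Y$, and there is a Borel map $f^*\colon[f(Y)]_F\to Y$ such that $f(f^*(z))\mathrel{F}z$ for all $z$ in its domain.
\end{fact}

\begin{proof}
Let the group act on the first coordinate of the Borel set $\{(y,z)\colon f(y)\mathrel{F}z\}$. Two pairs are in the same orbit if and only if they have the same second coordinate. By a theorem of Burgess (see \cite[Section~5.4]{Gao}), a smooth orbit equivalence relation of a Borel Polish group action has a Borel transversal. Here the transversal projects injectively onto $[f(Y)]_F$. So this set is Borel, and the transversal defines a Borel map $f^*$ as required. Finally, $[f(B)]_F=(f^*)^{-1}(B)$.
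\end{proof}

\begin{cor}\label{cor:classwise}
Isomorphism of oligomorphic groups is classwise Borel bireducible with $E_\infty$.
\end{cor}

\begin{proof}
By \cite[Theorem~3.1]{NST}, we may replace isomorphism of oligomorphic groups by the orbit equivalence relation $E$ of a Borel action of $S_\infty$ on a standard Borel space $Y$. By Theorem~\ref{thm:main} there are Borel reductions $f$ of $E$ to $E_\infty$, and $g$ of $E_\infty$ to $E$. In particular, $E$ is Borel. By Fact~\ref{fact:inverse}, the sets
\[ B_0=Y\setminus[g(2^{F_2})]_E,\qquad B_{n+1}=[g(f(B_n))]_E \]
are Borel. Let $h$ agree with $f$ on $\bigcup_nB_n$, and with $g^*$ elsewhere. Then $h$ is Borel. The map it induces on classes is the Schr\"oder--Bernstein bijection for the injections induced by $f$ and $g$. So $h$ and $h^*$ are as required.
\end{proof}

\subsection{Realising outer automorphism groups}
For a palette $X$, we view $\Aut(X)$ as a closed subgroup of $\Sym(X)$.

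\begin{prop}\label{prop:out}
$\Out(G_X)\cong\Aut(X)$ as topological groups.
\end{prop}

\begin{proof}
Write $G=G_X$, and let $T$ be the group of twisted automorphisms of $M_X$. It consists of the permutations that preserve the blocks, the relation $R$, and the binary relations $\ell(\chi(a),\chi(b))=n$. So $T$ is closed in $S_\infty$. The natural homomorphism $T\to\Aut(X)$ is continuous and has kernel $G$. It is onto by Theorem~\ref{thm:reconstruct}(a). Hence $T/G\cong\Aut(X)$.

By Theorem~\ref{thm:reconstruct}(b), conjugation gives a bijective homomorphism $T\to\Aut(G)$, and it maps $G$ onto $\Inn(G)$. Since both groups are Polish, it remains to check its continuity. Let $gU$ be a coset of an open subgroup, and take $A\le M_X$ with $G_{(A)}\sub U\sub G_{\{A\}}$. Suppose that $\alpha\in T$ fixes $A\cup gA$ pointwise. For $h\in gU$ we have $hA=gA$, so $\alpha h\alpha^{-1}$ agrees with $h$ on $A$, and therefore lies in $gU$. The same applies to $\alpha^{-1}$. Thus the stabiliser of $gU$ in $T$ is open.
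\end{proof}

\begin{lemma}\label{lem:tdlc}
Each t.d.l.c.\ Polish group $L$ is isomorphic to $\Aut(X)$ for some palette $X$.
\end{lemma}

\begin{proof}
By van Dantzig's theorem, the identity of $L$ has a neighbourhood basis $U_0\supseteq U_1\supseteq\cdots$ of compact open subgroups. Let $X$ be the disjoint union of the countable sets $L/U_n$, on which $L$ acts by left translation. Label the $L$-orbits on ordered pairs of distinct elements by distinct positive integers, and label the diagonal by $0$. This defines $\ell$. For given $v$ and $n$, each of the sets $\{w\colon\ell(v,w)=n\}$ and $\{w\colon\ell(w,v)=n\}$ is empty or an orbit of the compact group $L_v$. So these sets are finite, and $X$ is a palette.

The action gives a topological embedding $L\to\Aut(X)$. Its range is closed, so it suffices to show that it is dense. Let $\beta\in\Aut(X)$, and let $F\sub X$ be finite and nonempty. Choose $n$ so large that $U_n$ fixes $F$ pointwise and $F$ does not meet $L/U_n$. Let $v$ be the trivial coset in $L/U_n$. For each $w\in F$ there is $g_w\in L$ such that $(g_wv,g_ww)=(\beta v,\beta w)$. All the $g_w$ lie in the same left coset of $L_v=U_n$, so they agree on $F$. Hence each of them agrees with $\beta$ on $F$.
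\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
(a) The condition is necessary by \cite[Theorem~1.1]{NP}. It is sufficient by Lemma~\ref{lem:tdlc} and Propositions~\ref{prop:oligo} and~\ref{prop:out}.

(b) Each countable group $\Gamma$ is the automorphism group of a sharp palette $X$. For this, take $x$ constant in Example~\ref{ex:group}, or use the one-point palette if $\Gamma$ is trivial. Let $v\in X$ and $N=(P_v,R)$. By Propositions~\ref{prop:oligo} and~\ref{prop:out}, $N$ is $\omega$-categorical and $\Out(\Aut(N))\cong\Gamma$.

The converse is due to Nies and Paolini (see \cite[Section~2]{Problems26}), and we include a short proof. Let $N$ be $\omega$-categorical in a finite signature, which we may take to be relational, and let $G=\Aut(N)$. Choose a finite set $A\sub N$ that meets each $1$-orbit and contains a tuple from each orbit included in a basic relation. Suppose that $\Phi\in\Aut(G)$ fixes each of the nonempty cosets $\{g\colon ga=b\}$ with $a,b\in A$. Then
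\[ \alpha(ga)=\Phi(g)a\qquad(g\in G,\ a\in A) \]
is a well-defined permutation of $N$, and $\Phi$ is conjugation by $\alpha$. The permutation $\alpha$ preserves the orbit of each tuple from $A$, and hence each basic relation. So $\alpha\in G$. Thus $\Inn(G)$ is open in the Polish group $\Aut(G)$, and $\Out(G)$ is countable.
\end{proof}

\end{document}
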